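# Near-Linear Pass Semi-Streaming Lower Bounds for Degeneracy Orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

The peeling algorithm for $k$-cores and degeneracy deletes one vertex at a time, and its direct semi-streaming implementation spends a pass on each deletion. This raises a question:

> *Can one pass per vertex be necessary for a graph problem that two players can solve with $\widetilde O(n)$ bits of communication?*

To our knowledge, the best published bound for any such problem is $\widetilde\Omega(n^{1/3})$ passes, due to Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay.

We answer the question by determining the **round-communication tradeoff of peeling**. With edge weights at most $W\le n$, computing the lexicographically first degeneracy ordering in $r\le n/\mathrm{polylog}(n)$ rounds takes $\widetilde\Theta(\min\{n^2,\,Wn^3/r^2\})$ bits, while $\widetilde O(n)$ bits suffice with $O(n\log n)$ rounds. Semi-streaming algorithms therefore need $\widetilde\Omega(n^{2/3})$ passes on simple graphs and an optimal $\widetilde\Theta(n)$ passes on weighted graphs.

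We also show that the minimum-degree ordering of a simple graph needs $\widetilde\Theta(n)$ passes. Finally, an $n^{1-\varepsilon}$-pass algorithm for the *value* of the degeneracy would batch the input accesses of every small-state read-once program. An unconditional near-linear bound for the value remains open.

## 1 Introduction

A semi-streaming algorithm makes passes over the edges of an $n$-vertex graph using $\widetilde O(n)$ bits of memory. We study how many passes it needs to carry out the peeling algorithm.

### 1.1 Polynomial Pass Lower Bounds

A problem with communication complexity $\Omega(n^2)$ automatically needs $\widetilde\Omega(n)$ passes. Many basic graph problems, however, have protocols with $\widetilde O(n)$ bits. Following [AGLMM24], we call these problems *not too hard*. Lower bounds for them must exploit the limit on rounds.

Assadi, Chen, and Khanna [ACK19] introduced hidden pointer chasing for this purpose and proved bounds of $\widetilde\Omega(n^{1/5})$ passes. Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay [AGLMM24] raised the exponent to $1/3$ and showed that it applies to $k$-cores and degeneracy. On the algorithmic side, reachability and shortest paths now take $n^{1/3+o(1)}$ passes [HLMT26].

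Both lower bounds use a graph with one layer for each pointer. With $T$ layers of $n/T$ vertices, the edges between consecutive layers fit in memory as soon as $T\ge\sqrt n$. Thus $\sqrt n$ is a natural limit for such reductions. Our reduction goes past it by letting the input choose the order in which the parts of the graph are used.

### 1.2 Degeneracy Orderings in Graph Streams

The *degeneracy* $\kappa(G)$ is the least $k$ for which repeatedly deleting a vertex of current degree at most $k$ empties $G$. The order of these deletions, for $k=\kappa(G)$, is a *degeneracy ordering*. We consider three rules for choosing the next vertex.

- **Lexicographic.** Delete the lowest-numbered vertex of current degree at most $\kappa(G)$.
- **Degree-first.** Among the vertices of current degree at most $\kappa(G)$, delete one whose degree in the *input* graph is smallest.
- **Minimum-degree** [MB83]. Delete a vertex of smallest current degree.

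The last two rules allow arbitrary tie-breaking and do not depend on the vertex labels. All three can be implemented in $O(n)$ passes. Section 2.2 of [AGLMM24] asks whether nearly this many are needed to find a degeneracy ordering.

### 1.3 Our Results

> **Result 1** (Theorems 5.1 and 6.1). Let the edge weights be at most $W\le n$, and let $r\le n/\log^{c_0}n$ for a suitable constant $c_0$. The $r$-round randomized communication complexity of the lexicographic ordering is
> $$\widetilde\Theta\big(\min\{n^2,\;Wn^3/r^2\}\big).$$
> With $O(n\log n)$ rounds, $\widetilde O(n)$ bits suffice. Every semi-streaming algorithm needs $\widetilde\Omega((Wn^2)^{1/3})$ passes. The same holds for the degree-first ordering.

For $W=n$, this gives a label-invariant, not-too-hard problem on which one pass per vertex is optimal up to polylogarithmic factors.

On simple graphs it gives $\widetilde\Omega(n^{2/3})$ passes, and it shows that protocols with $\sqrt n$ rounds need $\widetilde\Omega(n^2)$ bits. The exponent $2/3$ is the best that a reduction from two-party communication can give, because $\widetilde O(n^{2/3})$ rounds of $n$ bits suffice.

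> **Result 2** (Theorem 7.1). A minimum-degree ordering of a simple graph needs $\Omega(n^2)$ communication, and hence $\widetilde\Theta(n)$ semi-streaming passes.

> **Result 3** (Theorem 7.2). Suppose the degeneracy of simple graphs can be computed by a semi-streaming algorithm in $n^{1-\varepsilon}$ passes. Then every read-once program that makes $T$ adaptive probes to a table of $T^{1+\varepsilon}$ bits, with a circuit of size $T^{\varepsilon/2}$ per step, can be evaluated in $\widetilde O(T^{1-\varepsilon/2})$ passes over the table and $\widetilde O(T^{1+\varepsilon/2})$ space.

We know of no such simulation. Chung, Ho, and Sun [CHS20] rule out an analogous speedup for massively parallel computation relative to a random oracle. Blin et al. [BCF+26] give a conditional near-linear bound for degeneracy in CONGEST, under a different assumption.

**What we do not prove.** Results 1 and 2 concern orderings produced by specified rules. They do not apply to an algorithm that may output any degeneracy ordering, or only $\kappa(G)$. For the value, our evidence for a near-linear bound is Result 3, which is a reduction.

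**Earlier ideas we use.** Simulating monotone circuits by peeling goes back to Anderson and Mayr [AM84]. Our router is a version of the networks by which cyclic circuits simulate random access [HKO23, Hea23]. Section 4 uses the density-restoring partitions of [GPW17], which Mao, Yang, and Zhang [MYZ25] applied to pointer chasing. The lazy degree updates in Section 6 are from [AGLMM24]. We prove the versions we need.

## 2 Overview

### 2.1 Chained Lookups

We need a problem with $T$ steps on tables of size $N$ for which substantially fewer than $T$ rounds force $\widetilde\Omega(N)$ communication. Pointer chasing with random functions is unsuitable, because the true path can merge with a path that the players computed in advance.

We prevent this by letting each value read contribute to the next $\Theta(\log n)$ addresses. One unknown value then randomizes all of these addresses, and it is unlikely that they all point to known cells.

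### 2.2 Reduction to Peeling

With $T$ steps, we can afford about $b=n/T$ vertices per step. A layered graph stores $b^2$ bits per step. We instead divide the table into dense blocks. Each block has $m$ groups of $b$ row vertices and $m$ groups of $b$ column vertices, and it serves about $m$ steps. This stores $mb^2$ bits per step.

Deleting a row lowers the degrees of columns throughout its block. We make this effect predictable by also deleting a complementary row, so that every column loses exactly one unit per visit. The column that is being read then needs $\widetilde O(m)$ further units to reach its threshold. Supplying them costs $\widetilde O(m/W)$ vertices, so we can take $m=bW$. The table has $TWb^3\approx Wn^3/T^2$ bits.

Deleting the complementary row also makes the wrong answer deletable. The selection rule deals with this: answers pass through special vertices, and those of later steps have priority.

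### 2.3 Communication Upper Bounds

The players try to predict the next $L$ deletions. Only vertices within $WL$ of the threshold matter, and the players exchange the sparse part of the graph on those vertices. A prediction fails only if a deleted vertex has many neighbors near the threshold. Each vertex can lose only $O(WL)$ neighbors while it is near the threshold, so failures are rare.

## 3 Preliminaries

Edge weights are integers in $[W]$, where $1\le W\le n$, and degrees are weighted. Simple graphs have $W=1$. The notation $\widetilde O$ hides powers of $\log n$, and $n$ is assumed to be large.

In the communication model, Alice and Bob hold disjoint sets of edges, and a round is one message. Randomized algorithms succeed with probability $2/3$. A $p$-pass algorithm with $S$ bits of memory gives a $2p$-round protocol with $2pS$ bits.

### 3.1 Threshold Graphs

A *threshold graph* is a weighted graph $H$ with an integer $\theta(v)\ge0$ at each vertex. An unfired vertex is *ready* if its edges to fired vertices have total weight at least $\theta(v)$. Ready vertices fire one at a time. The set of vertices that eventually fire does not depend on the order, even if some vertices are forbidden to fire.

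**Lemma 3.1.** *Let $H$ have $h$ vertices, thresholds at most $hW$, and a distinguished vertex $z$. We can add $O(h)$ vertices, and edges that depend only on the degrees and thresholds of $H$, to obtain a graph $G$ and an integer $k$ such that:*

1. *Every $v\in H$ has degree $k+\theta(v)$ in $G$.*
2. *Until $z$ is deleted, peeling $G$ with threshold $k$ is exactly the firing process of $H$.*
3. *If $z$ eventually fires, then $\kappa(G)=k$. Otherwise $\kappa(G)>k$.*

*Proof.* Put $k=(h+4)W+1$. An *anchor* consists of a path $P$ on $h+6$ vertices, a set $R$ of $h+4$ vertices, and all edges between $P$ and $R$ with weight $W$. The path edges have weight 1, and both ends of $P$ are joined to $z$ with weight 1.

Add two anchors. Join each $v\in H$ to the two sets $R$ so that its degree becomes $k+\theta(v)$. The weight required lies between $0$ and $2(h+4)W$, so this is possible.

While $z$ is present, every anchor vertex has degree at least $k+1$. This proves item 2 and the second half of item 3.

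Path vertices have degree exactly $k+1$, so once $z$ is deleted, both paths can be deleted from their ends. The vertices of the sets $R$ then have degree at most $hW\le k$. After they are deleted, the same holds for the vertices of $H$. Hence $\kappa(G)\le k$. An anchor alone has minimum degree $k$, so equality holds. ∎

### 3.2 Arcs, Boxes, and Buses

**Arcs.** An *arc* of weight $w\le W$ from $u$ to $v$ uses three new vertices $p,p',q$, with thresholds $1,1,W+1$. Join $u$ to $p$ and $p'$ with weight 1. Join $p$ and $p'$ to $q$ with weight $W$, and join $q$ to $v$ with weight $w$.

None of the new vertices can fire before $u$, and all three can fire afterwards. So an arc passes weight $w$ in one direction only. Arcs of weight 1 give AND and OR *gates* with any number of inputs.

**Boxes.** We represent a bit by two gates, its *rails*. A word is *presented* if exactly its correct rails have fired, and it is *blank* if none has.

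By De Morgan's laws, a Boolean circuit of size $s$ can be simulated on rails with $O(s)$ gates and arcs. We AND each output rail with a gate that checks that every input bit has a fired rail. The resulting *box* has blank output until all its inputs are presented, and then it presents the correct output.

**Buses.** Fix a parameter $\ell$. A *bus* of weight $w$ from a gate $g$ to a set $U$ consists of $\lceil w/W\rceil$ new vertices. Each is joined to every vertex of $U$, so that each vertex of $U$ has total weight $w$ to the bus. Each bus vertex has threshold $(2\ell+1)W$ and receives $2\ell+1$ arcs of weight $W$ from $g$.

As long as at most $2\ell$ vertices of $U$ have fired, the bus vertices can fire if and only if $g$ has fired. A bus uses $O(\ell\lceil w/W\rceil)$ vertices, regardless of $|U|$.

## 4 A Lower Bound for Chained Lookups

**Definition 4.1.** Alice and Bob hold tables $A$ and $B$, each with $N=2^\nu$ cells. A cell holds $J$ words $y[1],\dots,y[J]$ of $\nu$ bits each, so it has $\ell=J\nu$ bits. Shifts $s_1,\dots,s_{T+1}\in\{0,1\}^\nu$ are public. With $y_t=0$ for $t\le0$, define
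$$a_t=s_t\oplus\bigoplus_{i=1}^J y_{t-i}[i],\qquad y_t=\begin{cases}A[a_t]&t\text{ odd},\\ B[a_t]&t\text{ even}.\end{cases}$$
The **chained lookup** problem asks for the first bit of $a_{T+1}$.

**Theorem 4.2.** *Let $J$ be even, $2^{J/2}\ge200T$, and $T\ge(r+1)J$. Fix any shifts. Suppose a deterministic $r$-round protocol sends at most $\Gamma$ bits, including its answer, and is correct with probability $0.6$ on uniform tables. Then $\Gamma>N/(2000J)-5T$.*

### 4.1 Refining the Protocol

We make the players announce extra information. At all times, the inputs consistent with the announcements form a rectangle $X\times Y$, on which the input is uniform. Some cells are declared *fixed*, and their contents are constant on the rectangle.

Put $\gamma=2^{1/(10J)}$. Call $X$ *dense* if, for every set $K$ of unfixed cells and every value $\alpha$,
$$\Pr_{A\in X}[A_K=\alpha]\le(\gamma2^{-\ell})^{|K|}.$$
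The same definition applies to $Y$. The *head* is the first step $t\le T$ whose cell is unfixed, or $T+1$ if there is none. The head and its address are determined by the fixed cells.

Replace each message by a *stage*, in which the sender, say Alice, does the following.

1. **Walk.** While the head's cell is hers, she announces its content and declares it fixed.
2. **Send.** She sends her message.
3. **Restore.** She partitions $X$ as follows and announces the part containing her input. In the set not yet assigned to a part, choose an inclusion-maximal $K$ for which some value $A_K=\alpha$ has probability at least $(\gamma2^{-\ell})^{|K|}$. The empty set always qualifies. The tables with $A_K=\alpha$ form the next part, in which $K$ is declared fixed.

By maximality, every part is dense. Only the walk can move the head, because afterwards the head is at an unfixed cell of Bob's or equals $T+1$.

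After the last message, as long as the head is at most $T-J$, the owner of its cell performs a stage with an empty message. There are at most $r+T\le2T$ stages.

**Lemma 4.3.** *The expected number of cells that become fixed is at most $10J(\Gamma+5T)$.*

*Proof.* Define the deficiency of $X$ as $\ell\cdot\#\{\text{unfixed cells}\}-\log|X|$, and likewise for $Y$. It starts at zero and is never negative.

Sending a bit increases it by at most 1 in expectation. Announcing and fixing a cell does not increase it in expectation, since the content has entropy at most $\ell$.

In a restoration, let $p_j$ be the fraction of $X$ in part $j$, let $K_j$ be the cells fixed in that part, and put $p_{\ge j}=\sum_{i\ge j}p_i$. Passing to part $j$ changes the deficiency by at most
$$\log(1/p_{\ge j})-|K_j|/(10J).$$
The first term has expectation at most $\int_0^1\log(1/x)\,dx<2$. Summing over the stages, restorations fix at most $10J(\Gamma+4T)$ cells in expectation. Walks fix at most $T$ more. ∎

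**Lemma 4.4.** *Suppose $X$ and $Y$ are dense, the head is $t$, and $1\le h\le\min\{J,T+1-t\}$. Any event about $(a_{t+1},\dots,a_{t+h})$ has at most $1.08$ times its probability under independent uniform addresses.*

*Proof.* First suppose that the unfixed cells are independent and uniform. Condition on every cell except the head's cell, whose content is $y$. By induction on $i\le h$,
$$a_{t+i}=y[i]\oplus(\text{a function of }y[1],\dots,y[i-1]).$$
This remains true if the cell is read again at a step $t+i'$, since that read contributes only $y[i-i']$. So the addresses are independent and uniform.

The addresses are determined by adaptively reading at most $J$ cells. By density, each outcome of these reads is at most $\gamma^J<1.08$ times as likely on $X\times Y$ as under uniform unfixed cells. ∎

### 4.2 Proof of Theorem 4.2

Suppose $\Gamma\le N/(2000J)-5T$. By Lemma 4.3 and Markov's inequality, more than $N/2$ cells become fixed with probability at most $0.01$.

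Consider a stage that starts with at most $N/2$ fixed cells and with head $t\le T-J$ at a cell of the sender. For the head to reach $t+J$, all $J/2$ addresses $a_{t+1},a_{t+3},\dots,a_{t+J-1}$ must be fixed cells of the other player. By Lemma 4.4, this has probability at most $1.08\cdot2^{-J/2}$. There are at most $T$ such stages, so it happens in some stage with probability at most $0.01$.

Outside these two events, the head is at most $1+r(J-1)\le T-J$ after the last message. The extra stages then end with the head in $(T-J,T]$. On any such final rectangle the protocol's answer is constant, and Lemma 4.4 shows that it is correct with probability at most $0.54$. The total success probability is at most $0.56$, a contradiction. ∎

## 5 Reduction from Chained Lookups to Peeling

**Theorem 5.1.** *There is a constant $c_0$ such that, for $r\le n/\log^{c_0}n$, any $r$-round protocol for the lexicographic or degree-first ordering sends $\widetilde\Omega(\min\{n^2,Wn^3/r^2\})$ bits. This holds even if it only reports which of two given vertices comes first.*

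### 5.1 Routers

A *router* has $T$ sources and $M$ destinations, and each destination has $c$ *ports*. It connects sources to ports. A *channel* is either forward or backward, and it has a gate at every source and every port.

**Lemma 5.2.** *Let $M$ and $c$ be powers of two with $T\le Mc$. There is a router with $\chi\ge1$ channels and $\widetilde O(Mc\chi)$ vertices that behaves as follows.*

*Suppose destinations $d_1,\dots,d_t$ are presented at the first $t$ sources, the other sources are blank, and no destination occurs more than $c$ times. If $d_s$ is the $\rho$-th occurrence of its value, then source $s$ is connected to port $\rho$ of $d_s$. Each port has a gate that fires exactly when it is connected. The receiving gate of a channel fires exactly when it lies on a connection whose sending gate has fired.*

*Proof.* We first route one packet from each source along disjoint paths.

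Take a complete binary tree whose leaves are the destinations. A tree node with $M'$ leaves below it has $q=cM'$ inputs. The first $T$ inputs of the root are the sources, and the inputs of a leaf are its ports. We maintain that the $i$-th packet to reach a tree node arrives at its $i$-th input.

Input $i$ of an internal node has a box. It reads the packet's destination, and it receives from input $i-1$ the number of earlier packets sent left. So it knows which child the packet needs, and the number $\delta$ of earlier packets sent to the other child. The packet must reach input $i-\delta$ of its child, which exists by the assumption on the destinations.

For each child, use a grid with $q$ positions and $\log q$ stages. In stage $j=0,1,\dots$, the packet moves down by $2^j$ if bit $j$ of $\delta$ is 1. After $j$ stages it is at position $i-(\delta\bmod2^j)$. If packets $i<i'$ go to the same child, then $\delta\le\delta'$ and
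$$(\delta'\bmod2^j)-(\delta\bmod2^j)\le\delta'-\delta<i'-i.$$
So they never share a position. The paths are therefore disjoint, and they lie in an acyclic network with $O(Mc\log^2(Mc))$ nodes and bounded degree.

To implement this network, give each link a flag gate and rails for a header, which holds the destination and $\delta$. A node takes the OR of its incoming headers, at most one of which is not blank. Its box fires the flag of the correct outgoing link and presents the new header on that link only.

Each channel has a gate at every node. Across each link, the signal passes in the direction of the channel through an AND with the link's flag. Since the paths are disjoint, signals stay on their own paths. ∎

### 5.2 Construction of the Gadget Graph

Let $T,b,m\le n$ be powers of two with $b\ge2$ and $m\le\min\{T,bW\}$. Take $J=O(\log n)$ and $N=Tmb^2$, so that $\ell=O(\log^2n)$. Split an address into five fields $(e,i,u,j,v)$:

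- a block $e\in[T/m]$;
- a row group $i\in[m]$ and a row $u\in[b]$;
- a column group $j\in[m]$ and a column $v\in[b]$.

Let $c$ be the least power of two that is at least $\log n$. An instance is *balanced* if no pair $(e,i)$ and no pair $(e,j)$ occurs more than $c$ times among $a_1,\dots,a_T$. Each block is then visited at most $cm$ times. Let $\tau_t$ be the number of steps $s\le t$ that visit the block of step $t$.

We build a threshold graph $H$ from the following parts.

**Control.** Each step $t\le T$ has $2\ell$ vertices called *latches*, which are the rails of $y_t$. There are boxes numbered $1,\dots,T+1$, with the shifts built in.

For $t>1$, box $t$ reads $y_{t-1}$ from the latches of step $t-1$, and it reads the preceding $J-1$ values from box $t-1$. It presents $a_t$, passes the recent values on, and fires a gate $\mathrm{commit}_{t-1}$. Box 1 presents $a_1$ at the start. Box $T+1$ sends the rails of the answer to two further latches, which form step $T+1$.

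**Routers.** Box $t\le T$ presents a destination at source $t$ of each of three routers.

- The *block router* has destination $e$, with $cm$ ports per destination. When port $\tau$ is connected, it sends back the binary digits of $cm-\tau$.
- The *row router* has destination $(e,i)$, with $c$ ports per destination. Its forward channels carry $\mathrm{commit}_t$ and the rails of $(\pi,u)$, where $\pi=t\bmod2$.
- The *column router* has destination $(e,j)$, with $c$ ports per destination. Its forward channels carry the rails of $v$ and the digits of $cm-\tau_t$. Its $2\ell$ backward channels lead, through arcs, to the latches of step $t$.

**Table vertices.** Every row port has vertices $\mathrm{row}(\pi,u)$ and $\overline{\mathrm{row}}(\pi,u)$ for all $\pi\in\{0,1\}$ and $u\in[b]$. Every column port has a vertex $\mathrm{col}(v,x,\beta)$ for all $v\in[b]$, $x\in[\ell]$, and $\beta\in\{0,1\}$. This vertex has an arc to its port's backward channel $(x,\beta)$, which is an OR gate.

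**Input edges.** Consider any port of $(e,i)$ and any column port of $(e,j)$ in the same block. Look at bit $x$ of cell $(e,i,u,j,v)$, in table $A$ if $\pi=1$ and in table $B$ if $\pi=0$.

If this bit equals $\beta$, join $\mathrm{col}(v,x,\beta)$ to $\mathrm{row}(\pi,u)$. Otherwise join it to $\overline{\mathrm{row}}(\pi,u)$. These edges have weight 1, and they are the only edges that depend on the tables. All degrees are independent of the tables.

**Selection.** Put $\lambda=\log b$ and $\Lambda=2\ell cm+1$. In each row or column port, every rail of $(\pi,u)$ or of $v$ has a bus of weight $\Lambda$ to the table vertices whose index agrees with that rail.

In a row port, the commit channel has a bus of weight $\Lambda$ to all vertices $\overline{\mathrm{row}}$. In a column port, the channel signalling that binary digit $d$ of $cm-\tau_t$ is 1 has a bus of weight $2^d$ to all column vertices. The thresholds are
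$$\theta(\mathrm{row})=(\lambda+1)\Lambda,\qquad\theta(\overline{\mathrm{row}})=(\lambda+2)\Lambda,\qquad\theta(\mathrm{col})=\lambda\Lambda+cm.$$

**Priorities.** Call all vertices so far, other than latches, *ordinary*. Let $\Theta$ be their largest threshold. Add $\lceil(\Theta+T+2)/W\rceil$ ordinary *starters* with threshold 0.

A latch of step $t$ has threshold $\Theta+T+2-t$. It gets all but one unit of this from edges to starters, and the last unit from its incoming arc. Finally, add a vertex $z$ with threshold $\Theta+T+2$, all of it supplied by starters.

**Size.** There are $O(cT)$ ports. Each has $O(b\ell)$ table vertices with their arcs, and $O(\log n)$ buses of size $\widetilde O(1+m/W)=\widetilde O(b)$. The routers, boxes, and starters have $\widetilde O(T)$ vertices. So $H$ has $\widetilde O(Tb)$ vertices.

Apply Lemma 3.1 to obtain $G$, and number its vertices by increasing degree. The vertex $z$ eventually fires, so $\kappa(G)=k$. Until $z$ is deleted, both the lexicographic and the degree-first rule fire a ready vertex of smallest threshold. That is, they prefer ordinary vertices, then latches in decreasing order of step, and then $z$.

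### 5.3 The Analysis

Say that the process is *at step $t$* if no ordinary vertex is ready and the fired latches are exactly the correct rails of $y_1,\dots,y_{t-1}$.

**Lemma 5.3.** *Suppose the instance is balanced and the process is at step $t\le T+1$. The fired table vertices are exactly the following.*

1. *In the ports of each step $s<t$: the selected row, its complement, and all $2\ell$ vertices of the selected column.*
2. *In the ports of step $t$, if $t\le T$: the selected row, and the $\ell$ vertices of the selected column that spell $y_t$.*

*Proof.* Boxes depend only on latches and earlier boxes. So boxes $1,\dots,t$ present their outputs and the later boxes are blank. By Lemma 5.2, the steps up to $\min\{t,T\}$ are connected to distinct ports. Exactly the steps $s<t$ have sent a commit signal.

Suppose that no table vertex outside the list has fired so far. Every bus then has at most $2\ell$ fired targets, so it follows its gate. We determine which table vertices can fire.

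A row or its complement has at most $2\ell cm<\Lambda$ fired column neighbors. It therefore fires if and only if all of its buses have fired. These are exactly the rows and complements in the list.

A column vertex is adjacent to exactly one vertex from each pair of a row and its complement in its block. So each committed visit to the block contributes exactly one unit to it, and all visits together contribute at most $cm$. If it is not selected, it misses a bus of weight $\Lambda$. It then receives at most
$$(\lambda-1)\Lambda+(cm-1)+cm<\lambda\Lambda+cm,$$
and it cannot fire.

A column vertex selected in step $s$ receives $\lambda\Lambda+cm-\tau_s$ from its buses. It fires if and only if the rows supply at least $\tau_s$ more.

- If $s<t$, at least $\tau_s$ visits to the block are committed, so it fires.
- If $s=t$, exactly $\tau_t-1$ visits are committed. The selected row supplies the last unit to $\mathrm{col}(v,x,\beta)$ if and only if bit $x$ of $y_t$ is $\beta$.

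Thus no table vertex outside the list can be the first to fire, and every vertex in the list does fire. ∎

**Lemma 5.4.** *On a balanced instance, the first latch of step $T+1$ to be deleted is the correct answer.*

*Proof.* Once the ordinary vertices stop firing for the first time, the process is at step 1.

At step $t\le T$, Lemma 5.3 shows that the ready latches are the incorrect rails of earlier steps and the correct rails of $y_t$. The latter have smaller thresholds, so they fire first. Box $t+1$ stays blank until all $\ell$ of them have fired, so no other latch becomes ready in between. After the ordinary vertices stop firing again, the process is at step $t+1$.

At step $T+1$, only the correct one of the two final latches is ready. It has priority over all other ready vertices. ∎

### 5.4 Completing the Reduction

*Proof of Theorem 5.1.* Choose an even $J=\Theta(\log n)$ with $2^{J/2}\ge200n$. Let $T$ be the least power of two that is at least $(r+2)J$.

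Choose a power of two $b=\widetilde\Omega(n/T)$ small enough that $G$ has at most $n$ vertices, where $m$ is the largest power of two not exceeding $\min\{T,bW\}$. For a large enough $c_0$, we can take $b\ge\log n$. Pad $G$ with isolated vertices, which affect nothing.

Choose the shifts with public randomness. For any tables, the addresses are then independent and uniform. There are $T$ pairs $(e,i)$ and $T$ pairs $(e,j)$, so the instance is unbalanced with probability at most $2T/c!\le0.01$.

Alice and Bob each hold the input edges defined by their own table, and Alice also holds the fixed edges. By Lemma 5.4, a protocol for the ordering solves chained lookup with probability at least $2/3-0.01$, using one extra round to announce the answer. Fix the shifts and the random coins so that it is correct with probability $0.6$ on uniform tables.

Since $b\ge\log n$, the term $5T$ in Theorem 4.2 is negligible. The protocol therefore sends
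$$\Omega(N/J)=\widetilde\Omega\big(\min\{T^2b^2,\;TWb^3\}\big)=\widetilde\Omega\big(\min\{n^2,\;Wn^3/r^2\}\big)$$
bits. ∎

**Corollary 5.5.** *For $2p\le n/\log^{c_0}n$, a $p$-pass algorithm for either ordering needs $\widetilde\Omega(\min\{n^2/p,\,Wn^3/p^3\})$ space. A semi-streaming algorithm needs $\widetilde\Omega((Wn^2)^{1/3})$ passes.*

## 6 Communication Upper Bounds

**Theorem 6.1.** *For $r\le n$, the degeneracy and the lexicographic and degree-first orderings can be computed deterministically in $r$ rounds with $\widetilde O(\min\{n^2,Wn^3/r^2\})$ bits. They can also be computed in $O(n\log n)$ rounds with $\widetilde O(n)$ bits.*

The degree-first rule becomes the lexicographic rule once the players exchange degrees and renumber the vertices. Binary search finds $\kappa(G)$ with $O(\log n)$ runs of peeling at a given threshold $k$. So we fix $k$ and run the lexicographic rule until it stops.

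The *slack* of a vertex is its current degree minus $k$. A vertex is *ready* if its slack is at most 0.

### 6.1 Warm-Up: One Deletion per Phase

The players first announce their shares of every degree. If a vertex had slack $s\ge1$ at its last announcement, they announce it again when either share has dropped by at least $s/4$. Until then, its slack exceeds $s/2$.

Each new announcement reduces the slack by a constant factor, so each vertex is announced $O(\log n)$ times. The players always know which vertices are ready. Deleting one vertex per phase takes $O(n)$ rounds and $\widetilde O(n)$ bits. This is essentially the protocol of [AGLMM24].

### 6.2 Many Deletions per Phase

**Lemma 6.2.** *For every $L\in[n]$, peeling at threshold $k$ can be run in $O(n/L)$ rounds with $\widetilde O(nWL^2)$ bits.*

*Proof.* Put $D=WL^2$. Each phase takes $O(1)$ rounds and has four steps.

1. **Update.** Let $C$ be the set of vertices whose last announced slack lies in $[1,2WL]$. A vertex of $C$ is announced whenever its slack has changed. Vertices with larger slack are announced as in Section 6.1. After these announcements, the players update $C$. They now know the ready vertices and the exact slacks in $C$, and every other vertex has slack above $WL$. Order $C$ by time of entry, breaking ties by number.

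2. **Expose.** For $u\in C$, let $F(u)$ be its edges to older vertices of $C$. For each of the $L$ lowest-numbered ready vertices $u$, let $F(u)$ be its edges to $C$. Each player sends their part of $F(u)$ if it has at most $D$ edges. For $u\in C$ they do so only once, since $F(u)$ can only shrink. Call $u$ *exposed* if both parts have been sent.

3. **Predict.** The players simulate up to $L$ deletions, lowering the slacks in $C$ using only the edges sent so far. Let $u_1,u_2,\dots$ be the predicted sequence.

4. **Verify.** Let $i$ be the largest index such that each player has at most $D$ edges between $\{u_1,\dots,u_i\}$ and $C$. They exchange those edges. They can now follow the true process for as long as it agrees with $u_1,\dots,u_i$, and for one more deletion. They perform these deletions, up to a total of $L$.

The next $L$ true deletions involve only $C$ and the $L$ lowest-numbered ready vertices, because one deletion lowers a slack by at most $W$. So step 4 is correct.

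**The prediction is right on exposed vertices.** Suppose that the first $j$ true deletions are all of exposed vertices. We show by induction that the prediction agrees on them.

Let $w\in C$ be one of these vertices, and let $u$ be an earlier one. An edge $uw$ belongs to $F(u)$ if $u$ was ready at the start of the phase. Otherwise it belongs to $F$ of the younger endpoint. In either case it has been sent, so the prediction finds $w$ ready at the right time. The prediction never finds a vertex ready too early, so it makes the same choice as the true process.

**Number of phases.** At most $n/L$ phases delete $L$ vertices. In any other phase except the last, more than $D$ edges join the deleted vertices to $C$. This is immediate if a deleted vertex is not exposed. If all are exposed, the prediction was right, so the phase deleted $u_1,\dots,u_{i+1}$, and the claim follows from the choice of $i$.

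Charge each such edge to an endpoint in $C$ whose other endpoint was deleted. A vertex is charged at most $2WL$ times in the phases after which it remains in $C$, since each charge lowers its slack. It is charged at most $L$ times in its last phase in $C$. So there are at most $3nWL/D=3n/L$ such phases.

**Communication.** Each vertex is announced $O(WL+\log n)$ times. Exposing the vertices of $C$ costs $O(nD)$ edges in total. The rest of a phase costs $O(LD)$ edges, and there are $O(n/L)$ phases. The total is $\widetilde O(nD)$ bits. ∎

*Proof of Theorem 6.1.* One player can send all their edges with $\widetilde O(n^2)$ bits. If $r$ exceeds a large constant times $\log n$, we can instead use Lemma 6.2 with $L=\Theta(n\log n/r)$ inside the binary search. Section 6.1 gives the last statement. ∎

For simple graphs, take $L=\lceil n^{1/3}\rceil$ and cut long messages into pieces. This gives $\widetilde O(n^{2/3})$ rounds of $n$ bits each.

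## 7 The Minimum-Degree Ordering and the Value of the Degeneracy

### 7.1 The Minimum-Degree Ordering

**Theorem 7.1.** *Any randomized protocol that outputs a minimum-degree ordering of a simple graph sends $\Omega(n^2)$ bits.*

*Proof.* Alice and Bob hold $X,Y\in\{0,1\}^{q\times q}$. Deciding whether $X_{tj}=Y_{tj}=1$ for some $(t,j)$ needs $\Omega(q^2)$ bits [Raz92].

Create $q$ column vertices and $2q$ groups of four row vertices. All rows form a clique. In group $2t-1$, two rows are joined to the columns $j$ with $X_{tj}=1$, and two are joined to those with $Y_{tj}=1$. The four rows of group $2t$ are joined to the complementary sets of columns.

Put $K=9q$ and add a clique on $13q+2$ vertices. Using edges to this clique, raise the degree of every column to $K+3$ and the degree of every row in group $g$ to $K+2g$. Each player can do this for their own rows. No vertex of the added clique has minimum degree while a row remains. The graph has $O(q)$ vertices.

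Suppose that exactly the first $g-1$ groups and $i\le3$ rows of group $g$ have been deleted. The remaining rows of group $g$ have degree $K-2g+4-i$, and later rows have larger degree.

- If $g=2t-1$, these rows have degree $K-4t+6-i$. Every column has degree at least $K-4t+7-i$.
- If $g=2t$, these rows have degree $K-4t+4-i$. Column $j$ has degree at least $K-4t+7-2(X_{tj}+Y_{tj})-i$, with equality when $i=0$.

So the rows are deleted group by group, with every column having strictly larger degree, until a group $2t$ is reached with $X_{tj}=Y_{tj}=1$ for some $j$. At that point column $j$ has smaller degree than every row. Hence a column is deleted before the last row if and only if $X$ and $Y$ intersect. ∎

### 7.2 The Value of the Degeneracy

A *$(T,s)$-program* is a sequence of $T+1$ circuits of size at most $s$. Each circuit receives the current state and the table bit last read, and it outputs a new state and the next address. The last circuit accepts or rejects. The program is *read-once* if it never probes an address twice.

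**Theorem 7.2.** *Let $T,b\ge2$ be powers of two. For every read-once $(T,s)$-program on a table of $Tb^2$ bits, there is a randomized reduction to a simple graph $G$ on $n=\widetilde O(T(b+s))$ vertices and an integer $k$ such that:*

1. *Each edge of $G$ is either independent of the table or determined by one table bit.*
2. *For every table, with probability $0.99$, we have $\kappa(G)\le k$ if and only if the program accepts.*

*Proof.* Write an address as $(x,u,v)$, where $x$ has $\log T$ bits and $u,v\in[b]$. Take a power of two $c=\Theta(\log T)$ with $T/c!\le0.01$. Choose a $c$-wise independent hash function $g$ with a circuit of polylogarithmic size. Assign the address to destination $x\oplus g(u,v)$.

For a fixed destination and each pair $(u,v)$, exactly one address is assigned to that destination. The events that these addresses are probed are $c$-wise independent, and their probabilities sum to 1. So the destination is requested $c$ or more times with probability at most $1/c!$. With probability $0.99$, this happens at no destination.

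Use a box for each circuit and one router with $T$ destinations of $c$ ports each. Give every port its own rows, complementary rows, and column vertices, with $\ell=1$. Join them as in Section 5.2, according to the $b^2$ table bits of the port's destination. There are no edges between different ports.

Use buses of weight 2 for the rails of $u$ and $v$. With $\lambda=\log b$, give rows threshold $2\lambda$, complementary rows threshold $2\lambda+2$, and column vertices threshold $2\lambda+1$. There is no commit signal.

In a connected port, exactly the selected row and the correct vertex of the selected column fire. Every other table vertex falls short of its threshold by at least one. The backward channels therefore present the probed bit, which we feed directly to the next box.

Give $z$ threshold 1 and an arc from the accepting rail of the last box. Then $z$ fires if and only if the program accepts. The degrees do not depend on the table, so Lemma 3.1 with $W=1$ completes the proof. ∎

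A pass over the table now simulates a pass over $G$, using $\widetilde O(n)$ extra bits to store the program and $g$. Take $b=\Theta(T^{\varepsilon/2})$ and $s\le T^{\varepsilon/2}$, so that $n=\widetilde O(T^{1+\varepsilon/2})$. An algorithm with $n^{1-\varepsilon}$ passes then makes $\widetilde O(T^{1-\varepsilon/2})$ passes over the table. This proves Result 3.
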